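\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmab}{Theorem}
\renewcommand{\thethmab}{\Alph{thmab}}
\newtheorem{corab}[thmab]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\FI}{FI}
\DeclareMathOperator{\VI}{VI}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\coker}{coker}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}[1/p]}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}

\title{Smith normal forms of relations on finite classical geometries}
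\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ramos, Speyer and White showed that, in characteristic zero, a relation between finitely generated $\FI$--sets is described by finitely many matrices of polynomials in $n$. We prove an integral theorem of this kind for the finite general linear, symplectic, orthogonal and unitary groups over $\F_q$. Consider an invariant family of matrices indexed by tuples of vectors, subspaces or flags of bounded size. Our first main result is that, away from the defining characteristic, it has a diagonal form with boundedly many different entries, and that the entries and their multiplicities are quasi-polynomials in $q^n$. Our second main result is a simultaneous block decomposition of all such matrices, in which the same polynomial blocks serve for every non-defining prime. As an application we obtain the shape of the prime-to-$q$ part of the critical group of every graph built in this way.
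\end{abstract}

\maketitle

\section{Introduction}

One family of graphs already displays the behavior we want to establish. The symplectic graph has the nonzero vectors of the symplectic space $\F_2^{2n}$ as vertices, with $x$ adjacent to $y$ when $\langle x,y\rangle=1$. The nonzero eigenvalues of its Laplacian $L$ are $\lambda_\pm=2^{n-1}(2^n\pm1)$, with multiplicities $2^{2n-1}\pm2^{n-1}-1$. Its critical group is the torsion subgroup of $\coker L$. Using the identity $(L-\lambda_+)(L-\lambda_-)=2^{2n-2}J$ and the matrix-tree theorem, one finds that for $n\ge2$ the odd part of this group is
\[
\big(\Z/(2^n+1)\big)^{2^{2n-1}+2^{n-1}-2}\ \oplus\ \big(\Z/(2^n-1)\big)^{2^{2n-1}-2^{n-1}-2}.
\]
Three features stand out.
\begin{itemize}
\item The number of different cyclic factors does not grow with $n$.
\item Their orders are polynomials in $2^n$, so one formula handles all odd primes.
\item Their multiplicities are polynomials in $2^n$, but are not the multiplicities of the eigenvalues.
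\end{itemize}
We show that these features are general.

Ramos, Speyer and White \cite{RSW} explained the analogous regularities of eigenvalues for relations between $\FI$--sets, such as adjacency in the Kneser graphs. Their proof uses isotypic components, and so needs characteristic zero. Much of the arithmetic of an incidence matrix is lost there, including its ranks over finite fields, its critical group and the divisibility conditions for designs. All of this is recorded by the Smith normal form.

For subsets, Wilson \cite{Wi} found a diagonal form of the inclusion matrices, and Ducey et al.\ \cite{D+} reduced all subset intersection matrices to blocks of bounded size. Ajtai \cite{Aj} and Harman \cite{Ha} proved general periodicity theorems for symmetric groups modulo a fixed prime. For classical groups, the results we know treat particular matrices, such as subspace inclusions \cite{FY}, Grassmann graphs of lines \cite{DS} and polar graphs \cite{PaS}. See \cite{Si} for a survey.

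Fix a finite field $\F=\F_q$ of characteristic $p$. A \emph{classical tower} is one of the following sequences $V_n$:
\begin{enumerate}
\item the spaces $\F^n$;
\item the spaces $\F^n\oplus(\F^n)^*$, with their decomposition and pairing;
\item the orthogonal sums of $n$ hyperbolic planes and a fixed nondegenerate symplectic, quadratic or Hermitian space $V_0$.
\end{enumerate}
The \emph{type} of a tuple of vectors records its linear dependencies and, in case (3), the form on its span. In case (2) it records the dependencies among the components in each summand, and their pairings. By Witt's theorem, types classify orbits of the automorphism group.

A \emph{relation of degree $d$} is a sequence of matrices $r_n$ indexed by $V_n^d\times V_n^d$ such that
\[
r_n(y,x)=f_\tau(q^n),\qquad \tau=\text{the type of }(x,y).
\]
Here each $f_\tau\in\Q[t,t^{-1}]$ takes values in $\Zp$ at the powers of $q$. Relations in the set-theoretic sense have $f_\tau\in\{0,1\}$. The other coefficients let us include Laplacians.

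\begin{thmab}\label{smith}
Let $r$ be a relation on a classical tower, or a finite rectangular array of relations. There is an integer $N$ such that, for each residue class modulo $N$, there are polynomials $f_1,\dots,f_s,m_1,\dots,m_s\in\Q[t]$ with the following property. For all large $n$ in the class, $r_n$ is equivalent over $\Zp$ to a diagonal matrix whose nonzero entries are the $f_i(q^n)$, repeated $m_i(q^n)$ times.
\end{thmab}

\begin{example}\label{flags}
Consider an invariant matrix whose rows and columns are indexed by subspaces, or flags of subspaces, of dimension at most $d$. Index it instead by $d$-tuples spanning these subspaces, and put zeros at all other tuples. This only repeats rows and columns and adds zero ones, so the nonzero invariant factors are unchanged. Thus Theorem~\ref{smith} covers the adjacency and Laplacian matrices of Grassmann graphs, $q$-Kneser graphs and polar Grassmann graphs, for subspaces of any fixed dimension. It also covers all incidence matrices between such objects.
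\end{example}

Theorem~\ref{smith} follows from an integral counterpart of \cite[Theorem B]{RSW}.

\begin{thmab}\label{blocks}
Fix a classical tower and $d$. Put $d'=d$ in case (1) and $d'=2d$ otherwise. There are an integer $N$ and polynomials $c_0,\dots,c_{d'}\in\Q[t]$, with $\deg c_j=j$, such that the following holds on each residue class modulo $N$.

To each relation $r$ of degree $d$ one can attach square matrices $B^r_0(t),\dots,B^r_{d'}(t)$ over $\Q[t,t^{-1}]$, of sizes independent of $r$. For all large $n$ in the class, the $B_j^r(q^n)$ have entries in $\Zp$. Moreover, for every prime $\ell\neq p$, the module $\Z_\ell[V_n^d]$ has a basis in which, for all $r$ at once,
\[
r_n=\bigoplus_{j=0}^{d'}B^r_j(q^n)^{\oplus c_j(q^n)}.
\]
\end{thmab}

The blocks and the threshold for $n$ do not depend on $\ell$. A \emph{quasi-polynomial in $q^n$} will mean a function that is a polynomial in $q^n$ on each residue class of some modulus.

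\begin{corab}\label{cor}
Let $r$ and $r'$ be relations of degree $d$ on a classical tower.
\begin{enumerate}
\item The number of distinct invariant factors of $r_n$ over $\Zp$ is bounded.
\item Let $\ell\ne p$ be prime and $a\ge1$. The rank of $r_n$ over $\F_\ell$, and the multiplicity of $\ell^a$ as an elementary divisor of $r_n$, are eventually quasi-polynomials in $q^n$.
\item The set of $n$ for which $r_nZ=r'_n$ has a matrix solution $Z$ over $\Zp$ is eventually periodic.
\end{enumerate}
\end{corab}

\begin{remark}
It is necessary to invert $p$: the incidence matrix of points and hyperplanes in $\F_p^n$ has elementary divisors $p^i$ for all $i\le n-2$ \cite{BL}. Residue classes are also necessary, as one sees from the array $\big((q^n-1)I\ \ \ell I\big)$ with $\ell\nmid q(q-1)$. We do not describe the $p$-part of the Smith form, and we give no explicit bound for $N$ or for the threshold.
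\end{remark}

The proof treats $\GL_n(q)$ first. We construct polynomial blocks after inverting finitely many primes. At each remaining prime $\ell\neq p$, the theory of $\VI$--modules shows that $\Z_\ell[V_n^d]$ splits into pieces of bounded rank. A compactness argument places these pieces among finitely many lattices in the polynomial blocks, and the Skolem--Mahler--Lech theorem shows that the choice of lattice is periodic. A finite Radon transform then gives the other classical groups.

Treating $q^n$ as a variable follows Deligne \cite{De} and Knop \cite{Kn}. Our good systems are modeled on Reedy's inductive description of diagrams and on tilting modules \cite{Ri}, which Harman \cite{Ha} used for symmetric groups.

\section{$\VI$--modules and composition factors}

Until Section~\ref{classical} we take $V_n=\F^n$ and $G_n=\GL(V_n)$. We write $\Gamma_i=\GL(\F^i)$ for the group acting on the sources of injections. Over a commutative ring $R$, let $F_n(I)$ be the module of functions on the set $\Inj(I,V_n)$ of linear injections. If $\dim I=i$, it is free over $R[\GL(I)]$, of rank the Gaussian binomial coefficient $\binom ni_q$.

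\subsection{$\VI$--modules}

A \textbf{$\VI$--module} is a functor from finite $\F$-vector spaces and linear injections to $R$-modules. For a finitely generated $R\Gamma_i$-module $\Theta$, the functor $V\mapsto R[\Inj(\F^i,V)]\otimes_{\Gamma_i}\Theta$ is called \textbf{induced of degree $i$}. We use two known theorems.

\begin{theorem}[\cite{PS,SS}]\label{noeth}
Over a Noetherian ring, submodules of finitely generated $\VI$--modules are finitely generated.
\end{theorem}

\begin{theorem}[Nagpal's shift theorem \cite{Na}]\label{shift}
Let $N$ be a finitely generated $\VI$--module over a field of characteristic different from $p$. For $a$ large, $V\mapsto N(V\oplus\F^a)$ has a finite filtration with induced quotients.
\end{theorem}

For fixed $a$, the map $N(V_n)\to N(V_n\oplus\F^a)$ is injective when $n$ is large. Indeed, the kernels form a submodule, which is finitely generated, and each generator dies after $a$ steps.

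\subsection{Composition factors}

Let $k=\overline\F_\ell$ with $\ell\ne p$. The \textbf{level} of a simple $kG_n$-module is the least $j$ such that it is a composition factor of $F_n(\F^j)$. For a simple $k\Gamma_j$-module $S$, put $M_S=\Hom_{\Gamma_j}(S,F_n(\F^j))$.

The next statement is close to known facts about modular representations of $\GL_n(q)$ \cite{Ja,BDK}. We give a direct proof, patterned on James's submodule theorem.

\begin{proposition}\label{length}
Fix $j$. For large $n$, the length of the $kG_n$-module $F_n(\F^j)$ is bounded independently of $n$. Each $M_S$ has exactly one composition factor $D_S$ of level $j$, counted with multiplicity. The map $S\mapsto D_S$ is a bijection onto the simple modules of level $j$.
\end{proposition}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Since $F_n(\F^j)$ is free over $\Gamma_j$, it has a filtration with at most $|\Gamma_j|$ quotients, each of the form $M_S$. For the same reason $M_S^*\cong M_{S^*}$.

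Write $V_n=V'\oplus V''$, where $V''$ is spanned by the basis vectors $j+1,\dots,2j$ and $V'$ by the others. Regard $A=\Hom(V'',V')$ as a unipotent subgroup of $G_n$. Fix a nontrivial character $\psi:\F\to k^\times$. Each $\lambda\in\Hom(V',V'')$ gives a character $a\mapsto\psi(\operatorname{tr}\lambda a)$ of $A$, with idempotent $e_\lambda\in kA$. The $e_\lambda$ with $\lambda$ surjective are conjugate under $\GL(V')$. Let $e$ be one of them.

If the $V''$-component of an injection $x$ is not surjective, the character is nontrivial on the stabilizer of $x$ in $A$, so $e$ kills $x$. In particular $eF_n(\F^i)=0$ for $i<j$. The remaining injections $\F^j\to V_n$ form free $A$-orbits, indexed by the isomorphisms $\F^j\to V''$.

Let $\GL(V'')$ act on $V''$, on a complement of $\ker\lambda$ by transport along $\lambda$, and trivially on $\ker\lambda$. This group commutes with $e$, and $eF_n(\F^j)$ is the regular bimodule for it and $\Gamma_j$. So the $eM_S$ are simple, pairwise non-isomorphic $\GL(V'')$-modules. Hence $M_S$ has exactly one composition factor $D_S$ not killed by $e$. The $D_S$ are distinct and have level $j$.

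Put $\Delta_S=kG_n\,eM_S$. We claim that $M_S/\Delta_S$ has bounded length and only has factors of level less than $j$. Let $A_0=A\cap G_{2j}$, and let $e_0\in kG_{2j}$ be the idempotent $e$ for $n=2j$. In $kG_n$, the element $e_0$ is a nonempty sum of $e_\lambda$ with $\lambda$ surjective, so it generates the same two-sided ideal as $e$. Therefore, as $n$ varies, the $\Delta_S$ form a $\VI$--submodule of $M_S$ (take $\Delta_S=0$ for $n<2j$). The quotient $N$ is finitely generated, and is killed by $e_0$ for $n\ge2j$.

The induced quotients given by Theorem~\ref{shift} are then also killed by $e_0$. A nonzero induced module of degree $i\ge j$ is not killed by $e_0$ for large $n$, because $A_0$ has a free orbit on the $i$-dimensional subspaces. So all of these quotients have degree less than $j$. As $N(V_n)$ embeds in $N(V_n\oplus\F^a)$, the claim follows by induction.

Finally, let $N'$ be the largest submodule of $M_S$ killed by $e$. It is orthogonal to $kG_n\,e_{-\lambda}M_{S^*}=\Delta_{S^*}$, so it embeds in the dual of $M_{S^*}/\Delta_{S^*}$. Duality preserves levels, so $N'$ too has bounded length and factors of level less than $j$. Since $eM_S$ is simple, every proper submodule of $\Delta_S$ lies in $N'$. This accounts for all composition factors of $M_S$.
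\end{proof}

\section{Systems}

\subsection{Elementary definitions and properties}

We isolate the structure on the modules $F_n(I)$ in a form where $q^n$ can be replaced by a parameter.

\begin{definition}
Let $t\in R$. A \textbf{system} $M$ of degree $d$ with parameter $t$ assigns an $R$-module $M(I)$ to each $\F$-space $I$ of dimension at most $d$, functorially in isomorphisms. For $J\subseteq I$ it has maps
\[
u_{J,I}:M(J)\to M(I),\qquad \delta_{I,J}:M(I)\to M(J).
\]
These are the identity for $J=I$, are transitive along chains, and are natural in isomorphisms. For hyperplanes $H,H'\subset I$ we require
\begin{equation}\label{rel}
\delta_{I,H'}\,u_{H,I}=
\begin{cases}
t-|H| & \text{if }H=H',\\
u_{H\cap H',H'}\,\delta_{H,H\cap H'}-\sum_\theta\theta & \text{if }H\ne H',
\end{cases}
\end{equation}
where $\theta$ runs over the isomorphisms $H\to H'$ fixing $H\cap H'$ pointwise.
\end{definition}

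\begin{example}
The modules $F_n(I)$ form a system with parameter $q^n$, where
\[
(\theta f)(y)=f(y\theta),\qquad (uf)(x)=f(x|_J),\qquad (\delta f)(y)=\sum_{x|_J=y}f(x).
\]
For the second case of \eqref{rel}, fix an injection $y$ on $H'$. Its injective extensions to $I$ correspond to the injections of $H$ that agree with $y$ on $H\cap H'$ and are not of the form $y\theta$. The group $G_n$ acts by automorphisms of this system.
\end{example}

Given $I$, let $L(I)$ be the colimit of the $M(J)$ over proper subspaces $J$, along the maps $u$. Let $K(I)$ be their limit along the maps $\delta$. There are equivariant maps
\[
L(I)\xrightarrow{\ \iota\ }M(I)\xrightarrow{\ \pi\ }K(I).
\]
The module $L(I)$ is a quotient of $\bigoplus_HM(H)$, and $K(I)$ is a submodule of it. So by \eqref{rel} the composite $\kappa=\pi\iota$ is determined by the lower degrees.

Conversely, suppose $M$ has degree $i-1$ and \eqref{rel} gives a well-defined map $\kappa:L(\F^i)\to K(\F^i)$. Then extending $M$ to degree $i$ is the same as factoring $\kappa$ through a $\Gamma_i$-module.

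\begin{definition}
A system is \textbf{good} if, for every $I$, the module $M(I)$ is finitely generated and projective over $R[\GL(I)]$, the map $\iota$ is split injective over $R$, and $\pi$ is surjective. We call the $M(\F^i)$ the \textbf{components} of $M$.
\end{definition}

\begin{lemma}\label{base}
If $M$ is good in degrees less than $\dim I$, then $L(I)$ and $K(I)$ are finitely generated projective $R$-modules whose formation commutes with base change.
\end{lemma}

\begin{proof}
Argue by induction. For each proper $J\subset I$ choose an $R$-linear complement $W(J)$ to $L(J)$ in $M(J)$. Then $M(J)=\bigoplus_{J'\subseteq J}uW(J')$. So the diagram of maps $u$ is a direct sum, over $J'$, of diagrams that are constant on the subspaces containing $J'$ and zero elsewhere. Hence $L(I)=\bigoplus_{J\subsetneq I}W(J)$.

Dually, $R$-linear retractions $M(J)\to\ker\pi_J$ identify $M(J)$ with $\prod_{J'\subseteq J}\ker\pi_{J'}$, compatibly with the maps $\delta$. Hence $K(I)=\prod_{J\subsetneq I}\ker\pi_J$. Both decompositions survive base change.
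\end{proof}

Thus goodness passes to direct sums, summands and base changes. Over $\Z_\ell$, a system with finitely generated projective components is good if and only if its reduction modulo $\ell$ is good.

\begin{proposition}\label{good}
For large $n$, the system $F_n$ of degree $d$ is good over $\Zp$.
\end{proposition}

\begin{proof}
Since $u$ is the transpose of $\delta$, the map $\iota$ is the transpose of $\pi$. By Lemma~\ref{base} and induction, it is enough to show that $\pi$ is surjective.

We claim that for $J\subsetneq I$ and $w\in\ker\pi_J$ there is $f\in F_n(I)$ with $\delta_{I,J}f=w$, and with $\delta_{I,J'}f=0$ whenever $J\not\subseteq J'$. Granting this, we can remove the entries of an element of $K(I)$ one at a time, in order of increasing dimension. At each step a nonzero entry of least dimension lies in $\ker\pi_J$.

As $V_n$ varies, the modules $\ker\pi_J$ form a $\VI$--submodule of $R[\Inj(J,-)]$, which is finitely generated by Theorem~\ref{noeth}. So for large $n$ we may assume that $w$ is supported on injections into a subspace $V'$ of codimension $\dim I/J$.

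Write $I=J\oplus C$, and fix $x_0:C\to V_n$ inducing an isomorphism $C\to V_n/V'$. Let $f$ be the product of $w$, in the variable $x|_J$, and the uniform probability measure on $x_0+\Hom(C,V')$, in the variable $x|_C$. This is supported on injections, has values in $\Zp$, and satisfies $\delta_{I,J}f=w$.

Suppose $J\not\subseteq J'$, and write $J'=(J\cap J')\oplus C'$. The projection $C'\to C$ is injective, and $x(J)\subseteq V'$. So, given $x|_J$, the restriction $x|_{C'}$ is uniform on a coset of $\Hom(C',V')$ that does not depend on $x|_J$. Therefore $\delta_{I,J'}f$ is the product of this uniform measure with $\delta_{J,J\cap J'}w=0$.
\end{proof}

\subsection{Comparing good systems}

The first part of the next lemma is a version of Maranda's theorem \cite{Ma}. The important point is that $e$ depends neither on the parameter nor on the ranks.

\begin{lemma}\label{compare}
Let $M$ and $M'$ be good systems of degree $d$ with the same parameter.
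\begin{enumerate}
\item Let $R=\Z_\ell$, and let $\ell^e$ be the $\ell$-part of $\ell\prod_{i\le d}|\Gamma_i|$. If $M/\ell^e\cong M'/\ell^e$, then $M\cong M'$.
\item Let $R$ be a field of characteristic zero, or $\Z_\ell$ with $\ell\nmid|\Gamma_d|$. If $M$ and $M'$ have isomorphic components, then $M\cong M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g:M\to M'$ be a morphism in degrees less than $i$, inducing $g_L$ and $g_K$ at $\F^i$. Call an $R$-linear map $h:M(\F^i)\to M'(\F^i)$ \emph{compatible} if $h\iota=\iota'g_L$ and $\pi'h=g_K\pi$. An equivariant compatible map extends $g$ to degree $i$.

A map $h_0$ that is compatible modulo a nonzero $b\in R$ is congruent modulo $b$ to a compatible map. To see this, write
\[
h_0\iota-\iota'g_L=bX,\qquad \pi'h_0-g_K\pi=bY.
\]
Then $\pi'X=Y\iota$, because $\kappa'g_L=g_K\kappa$. Choose an $R$-linear retraction $\alpha$ of $\iota$ and section $\sigma$ of $\pi'$. The map $Z=X\alpha+\sigma(Y-\pi'X\alpha)$ satisfies $Z\iota=X$ and $\pi'Z=Y$. So $h_0-bZ$ is compatible.

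For (1), let $\bar g$ be the given isomorphism and put $b_i=\ell\prod_{i<a\le d}|\Gamma_a|$. Suppose $g$ is defined in degrees less than $i$ and agrees with $\bar g$ modulo $b_{i-1}=b_i|\Gamma_i|$. By the above there is a compatible $h$ congruent to $\bar g$ modulo $b_{i-1}$. As $h$ is equivariant modulo $b_i|\Gamma_i|$, its average over $\Gamma_i$ is integral and congruent to $h$ modulo $b_i$. The average is compatible and equivariant. After degree $d$ we have a morphism that is invertible modulo $\ell$, and hence invertible.

For (2), suppose $g$ is an isomorphism in degrees less than $i$, and truncate both systems at degree $i$. Taking $b=1$ and averaging extends $g$ to degree $i$. Let $Q$ be the system concentrated in degree $i$ with component $\coker\iota$. The morphism $M\to M'\oplus Q$, given by $g$ and the projection, is injective over the residue field. So its image has an equivariant complement $Q'$ in degree $i$.

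The map $\pi$ has an equivariant section on $M(\F^i)$, which we use to move $Q'$ into the kernel of $\pi$. Then $M\oplus Q'\cong M'\oplus Q$ as systems. Comparing components gives $Q'\cong Q$, and the Krull--Schmidt theorem gives $M\cong M'$ in degrees at most $i$.
\end{proof}

\subsection{Polynomial blocks and local blocks}

Put $m=p|\Gamma_d|$ and $\Lambda=\Z[1/m][t]$. Call a prime $\ell\ne p$ \textbf{bad} if it divides $m$. Given integers $\rho_{ji}$ with $\rho_{jj}=1$ and $\rho_{ji}=0$ for $i<j$, define polynomials $c_j$ recursively by
\begin{equation}\label{cj}
\sum_{j\le i}\rho_{ji}\,c_j(q^n)=\binom ni_q .
\end{equation}
Then $c_j$ has degree $j$, and $c_j(q^n)$ is a positive integer for large $n$. We say that a system has \textbf{shape $j$} if its $i$th component is free of rank $\rho_{ji}$ over $R\Gamma_i$, for every $i$.

\begin{proposition}\label{shape}
The $\rho_{ji}$ can be chosen so that the following hold.
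\begin{enumerate}
\item For $0\le j\le d$ there is a good system $\cG_j$ of shape $j$ over $\Lambda$, with parameter $t$.
\item For each bad $\ell$ and all large $n$, there are good systems $T_j(n)$ of shape $j$ over $\Z_\ell$ with
$F_n\cong\bigoplus_jT_j(n)^{c_j(q^n)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We build both by induction on the degree $i$. In each construction $\rho_{ji}$, for $j<i$, may be any integer that is large enough in terms of the earlier choices and independently of $n$. So a common choice exists.

For (1), suppose $\cG_0,\dots,\cG_{i-1}$ are defined in degrees less than $i$. By \eqref{cj}, Proposition~\ref{good} and Lemma~\ref{compare}(2), the specialization $\cG_j(q^n)$ is a summand of $F_n$ over $\Q$ in these degrees, for large $n$.

The well-definedness of $\kappa$ at $\F^i$ is a finite set of identities between $\Lambda$-linear maps of projective modules. They hold for $F_n$, hence for $\cG_j(q^n)$ for all large $n$, and hence identically in $t$.

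Now $L$ and $K$ are projective over $\Lambda\Gamma_i$, by Lemma~\ref{base} and the invertibility of $|\Gamma_i|$. Choose free modules $P_1$, containing $L$ as a summand, and $P_2$, surjecting onto $K$. Extend $\kappa$ to $P_1$ using a retraction. Then $L\to P_1\oplus P_2\to K$ is a good extension, and we may add any free summand that maps to zero. Start $\cG_i$ with $\Lambda\Gamma_i$ in degree $i$.

For (2), let $P_D$ be the projective $\Z_\ell G_n$-cover of a simple $\F_\ell G_n$-module $D$, and put $M_D=\Hom_{G_n}(P_D,F_n)$. Decomposing the regular representation expresses $F_n$ as a direct sum of copies of the $M_D$. In particular they are good. By Proposition~\ref{length}, their components have bounded rank.

Suppose $D$ has level $j$, meaning that its constituents over $k$ do. Then $M_D$ vanishes below degree $j$. We claim that $D\mapsto M_D(\F^j)$ is a bijection from such $D$ to the indecomposable projective $\Z_\ell\Gamma_j$-modules. Over an unramified splitting ring,
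\[
\Hom_{\Gamma_j}\big(S,M_D(\F^j)\otimes k\big)=\Hom_{G_n}(P_D,M_S).
\]
By Proposition~\ref{length} this has dimension one if $D=D_S$, and is zero otherwise. So the projective module $M_D(\F^j)$ has simple socle modulo $\ell$, and each socle occurs once. The bijection $S\mapsto D_S$ commutes with the Galois action. Since Schur indices over finite fields are trivial, summing over Galois orbits proves the claim over $\Z_\ell$.

It follows that a direct sum of $M_D$'s is determined up to isomorphism by its components. To build $T_j(n)$, first take the sum of $M_D$'s of level $j$ whose $j$th component is $\Z_\ell\Gamma_j$. Suppose the summands of level less than $i$ have been chosen. Their $i$th component is projective of bounded rank, so it is a summand of a free module of any sufficiently large rank $\rho_{ji}$. Add $M_D$'s of level $i$ to supply the complement.

By \eqref{cj}, the two sides of (2) are sums of $M_D$'s with isomorphic components. So they are isomorphic.
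\end{proof}

\section{Relations}

\subsection{Relations act on systems}

For a system $M$ of degree $d$, put
\[
M^+=\bigoplus_{U\subseteq\F^d}M(\F^d/U).
\]
A $d$-tuple of vectors is a linear map $\F^d\to V_n$, so sorting tuples by their kernels gives $F_n^+=R[V_n^d]$.

The type of a pair $(x,y)$ is the subspace $\ker(x,y)\subseteq\F^{2d}$. Equivalently, it consists of $\ker x$, $\ker y$ and the largest partial isomorphism $\theta$ from $\F^d/\ker x$ to $\F^d/\ker y$ on whose domain $y\theta=x$. By M\"obius inversion, each of the following is a $\Z$-basis of the integer functions of the type:
\begin{itemize}
\item the indicators $a_W$ of the conditions $W\subseteq\ker(x,y)$, for $W\subseteq\F^{2d}$;
\item the indicators $b_{U,U',\theta}$ of the conditions $\ker x=U$, $\ker y=U'$ and $y\theta=x|_J$, where $\theta:J\to J'$ is an isomorphism between subspaces of $\F^d/U$ and $\F^d/U'$.
\end{itemize}

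On $F_n^+$, the matrix $b_{U,U',\theta}$ acts as $u\,\theta\,\delta$, from the summand $U$ to the summand $U'$. This formula makes sense in any system. Expanding in the second basis, we obtain operators $a_W$ on every $M^+$. In the same way each relation $r$ gives a matrix over $\Q[t,t^{-1}]$ acting on $\cG_j^+$.

The $b$'s include the projections to the summands and all of the structure maps. So two systems are isomorphic if and only if there is an isomorphism $M^+\to M'^+$ commuting with all $a_W$.

\subsection{A key recursion}

Fix a bad prime $\ell$, and let $e$ be as in Lemma~\ref{compare}(1). Regard $A_n=(\Z/\ell^e)[V_n^d]$ as a representation of the free algebra on the symbols $a_W$. Finite representations of this algebra satisfy the Krull--Schmidt theorem.

\begin{lemma}\label{recur}
Only finitely many indecomposable representations occur as summands of the $A_n$. The multiplicity of each satisfies a linear recurrence in $n$.
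\end{lemma}

\begin{proof}
By Proposition~\ref{shape}(2), the indecomposable summands have bounded cardinality. So only finitely many, say $X_1,\dots,X_s$, occur.

The condition $W\subseteq\ker(x,y)$ can be checked one coordinate of $V_n$ at a time. Hence $A_{n+1}=A_n\otimes A_1$, with $a_W$ acting as $a_W\otimes a_W$. Each $X_i\otimes A_1$ is therefore a summand of some $A_{n+1}$, and so is a direct sum of copies of $X_1,\dots,X_s$. The vector of multiplicities for $n+1$ is thus a fixed matrix times the vector for $n$.
\end{proof}

\subsection{The proof of Theorem \ref{blocks} for $\GL_n(q)$}

Keep $\ell$ bad. By a \textbf{lattice} $\cL$ in $\cG_j$ we mean a choice, for each $i$, of a $\Gamma_i$-stable free $\Z_\ell\Gamma_i$-lattice in $(\Q_\ell\Gamma_i)^{\rho_{ji}}$. Call $t\in\Z_\ell$ \textbf{admissible} for $\cL$ if the structure maps of $\cG_j(t)$ preserve $\cL$ and make it a good system, which we denote $\cL(t)$.

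The structure maps are polynomial in $t$, and goodness can be tested modulo $\ell$. So the admissible set is open and closed, and $\cL(t)/\ell^e$ is locally constant on it.

\begin{lemma}\label{finite}
There is a finite set of lattices in $\cG_j$ such that every good system of shape $j$ over $\Z_\ell$, with any parameter $t\in\Z_\ell$, is isomorphic to $\cL(t)$ for one of them.
\end{lemma}

\begin{proof}
Consider the pairs $(t,M)$, where $M$ is a good system with parameter $t$ on the fixed modules $(\Z_\ell\Gamma_i)^{\rho_{ji}}$. Such a pair is given by finitely many elements of $\Z_\ell$, subject to polynomial equations and to a condition modulo $\ell$. So the pairs form a compact space.

Given $(t,M)$, Lemma~\ref{compare}(2) provides an isomorphism $M\otimes\Q_\ell\cong\cG_j(t)$. Thus $M\cong\cL(t)$ for some lattice $\cL$. If $(t',M')$ is close enough to $(t,M)$, then $t'$ is admissible for $\cL$ and
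\[
\cL(t')/\ell^e\cong M/\ell^e\cong M'/\ell^e .
\]
Lemma~\ref{compare}(1) gives $\cL(t')\cong M'$. So each point has a neighborhood served by one lattice, and compactness finishes the proof.
\end{proof}

By Proposition~\ref{shape}(2) and Lemma~\ref{finite}, for each large $n$ one of finitely many tuples $(\cL_0,\dots,\cL_d)$ has $q^n$ admissible and satisfies
\begin{equation}\label{iso}
F_n\otimes\Z_\ell\cong\bigoplus_j\cL_j(q^n)^{c_j(q^n)}.
\end{equation}
We claim that the set of $n$ for which a given tuple does so is eventually periodic.

The sequence $q^n$ is periodic modulo every power of $\ell$. So we may restrict to a residue class on which $q^n$ is admissible and all $\cL_j(q^n)/\ell^e$ are constant. By Lemma~\ref{compare}(1), condition \eqref{iso} is equivalent to its reduction modulo $\ell^e$. That in turn says that each of finitely many indecomposable representations has the same multiplicity in $A_n$ as in the representation attached to the right side.

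The first multiplicity satisfies a linear recurrence by Lemma~\ref{recur}, and the second is a polynomial in $q^n$. The Skolem--Mahler--Lech theorem \cite{Le} says that the zero set of a linear recurrent sequence in characteristic zero is eventually periodic. This proves the claim.

There are finitely many bad primes. So there is an $N$ such that, on each residue class modulo $N$ and for each bad $\ell$, a single tuple satisfies \eqref{iso} for all large $n$. Fix a class. In $(\Q\Gamma_i)^{\rho_{ji}}$, take the $\Zp$-lattice whose completion is the chosen lattice at each bad prime and the standard lattice at every prime not dividing $m$. Choose bases of these lattices, and let $B_j^r(t)$ be the matrix of $r$ on $\cG_j^+$ in the resulting basis.

At bad primes, the required decomposition is \eqref{iso}. At all primes $\ell\nmid m$, the same isomorphism holds by \eqref{cj} and Lemma~\ref{compare}(2). Here we only need $F_n$ to be good over $\Zp$ and the $c_j(q^n)$ to be positive, so the threshold is independent of $\ell$. Finally, $B_j^r(q^n)$ is integral at every $\ell\neq p$, so its entries lie in $\Zp$. \qed

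\subsection{The other classical towers}\label{classical}

In case (3), write $V_n=V_0\oplus X\oplus X^*$, where $X=\F^n$ and $X^*$ are totally singular and dually paired. In the Hermitian case the identification of $X^*$ with the dual is conjugate-linear.

The type of a tuple in $V_n$ is determined by its components in $V_0$ together with the type, in the sense of case (2), of its components in $X\oplus X^*$. So a relation is an array, indexed by the finite set $V_0^d\times V_0^d$, of relations for tower (2). Since Theorem~\ref{blocks} treats all relations at once, it is enough to prove it for tower (2).

Put $E=X^d$ and $E^*=(X^*)^d$, with the perfect pairing $\langle z,\xi\rangle=\operatorname{Tr}_{\F/\F_p}\sum_i\xi_i(z_i)$. Define an integer matrix on $E\times E^*$ by
\[
T(z,\xi)=\sum_{c\in\F_p^\times}\zeta^{c(\langle z,\xi\rangle-1)}=
\begin{cases}p-1&\text{if }\langle z,\xi\rangle=1,\\-1&\text{otherwise,}\end{cases}
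\]
where $\zeta$ is a primitive $p$th root of unity. Let $S$ be the sum of the permutation matrices $z\mapsto az$, for $a\in\F_p^\times$. Orthogonality of characters gives $TT^{\mathsf T}=|E|(p-S)$. Since $S^2=(p-1)S$, we have $(p-S)(1+S)=p$. So $T$ is invertible over $\Zp$, with
\[
T^{-1}=\frac{T^{\mathsf T}(1+S)}{p\,q^{dn}}.
\]

Let $r$ be a relation for tower (2). Conjugating by $1\otimes T$ gives a matrix indexed by $X^{2d}$, with entries
\[
\sum_{\xi,\xi'\in E^*}T(z',\xi')\;r_n\big((x',\xi'),(x,\xi)\big)\;T^{-1}(\xi,z).
\]
Let $Y$ be the span of the $4d$ vectors in $x,z,x',z'$. The summand is a Laurent polynomial in $q^n$. It is determined by the dependencies among these vectors, the restrictions of $\xi,\xi'$ to $Y$, and the dependencies among the $2d$ covectors.

The number of tuples of covectors with given restrictions to $Y$, and satisfying at least a given space of dependencies, is zero or a fixed power of $q^{n-\dim Y}$. By M\"obius inversion, the number with exactly the given dependencies is a polynomial in $q^n$. So the conjugate of $r$ is a relation of degree $2d$ for tower (1), and Theorem~\ref{blocks} follows. \qed

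\subsection{Applications of Theorem \ref{blocks}}

\begin{proof}[The proof of Theorem \ref{smith}]
Equivalence of matrices over $\Zp$ can be checked over the rings $\Z_\ell$ with $\ell\neq p$. So by Theorem~\ref{blocks} it is enough to treat one block, or one array of blocks, $B(t)$. Multiplying by a power of $t$, which specializes to a unit, we may assume its entries are polynomials. What remains is a standard argument; compare \cite{CLS}.

For $k$ at most the rank of $B(t)$, let $g_k\in\Q[t]$ be a greatest common divisor of its $k\times k$ minors. Scale $g_k$ so that the quotients $h_1,h_2,\dots$ of the minors by $g_k$ lie in $\Z[t]$. Some $\Z[t]$-linear combination of the $h_i$ is a nonzero integer $D$. So the ideal of $\Zp$ generated by the $h_i(q^n)$ contains $D$, and depends only on $q^n$ modulo the prime-to-$p$ part of $D$.

Hence the $k$th determinantal divisor of $B(q^n)$ is $g_k(q^n)$ times a periodic function of $n$. Since $g_{k-1}$ divides $g_k$, each invariant factor of $B(q^n)$ is, up to a unit, a polynomial in $q^n$ on each class of a finer modulus. The invariant factors of the $j$th block occur with multiplicity $c_j(q^n)$.
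\end{proof}

\begin{proof}[The proof of Corollary \ref{cor}]
For (1), take a diagonal form as in Theorem~\ref{smith}. At any prime, the sorted list of valuations can only jump at a sum of some of the $m_i(q^n)$. There are at most $2^s$ such sums.

For (2), whether a given power of $\ell$ divides $f_i(q^n)$ is a periodic condition on $n$.

For (3), solvability is a local question. By Theorem~\ref{blocks}, it holds if and only if it holds for each pair of blocks $B=B_j^r$ and $B'=B_j^{r'}$. This means that $B$ and the array $(B\ B')$ have the same rank $k$, and the same $k$th determinantal divisor up to a unit.

The ranks are eventually constant. When they agree, the previous proof shows that the ratio of the two divisors is $h(q^n)$ times a periodic function, for some nonzero polynomial $h$. If $h$ is a monomial, being a unit is a periodic condition. Otherwise $h=t^ah_0$, with $h_0$ nonconstant and $h_0(0)\ne0$. Then $h_0(q^n)$ is unbounded while its $p$-adic valuation is bounded, so the ratio is not a unit for large $n$.
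\end{proof}

Finally, consider an invariant family of graphs whose vertices are tuples, subspaces or flags of bounded size in a classical tower. The counting argument of Section~\ref{classical} shows that the degree of a vertex of a given type is a Laurent polynomial in $q^n$. So the Laplacian is covered by Example~\ref{flags}. By Theorem~\ref{smith}, for large $n$ the prime-to-$p$ part of the critical group is
\[
\bigoplus_{i=1}^s\big(\Zp/f_i(n)\big)^{m_i(n)},
\]
where $s$ is fixed and the $f_i$ and $m_i$ are quasi-polynomials in $q^n$.

\end{document}
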